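\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\muG}{\mu_{\mathrm{G}}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\id}{id}
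\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Quasi-morphisms on toric prequantizations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borman and Zapolsky that every closed monotone
even toric manifold has a prequantization carrying a monotone, $C^0$-continuous
quasi-morphism with the vanishing property. One cyclic permutation of the coordinates
shows that Givental's quasi-morphism is controlled by the values of the Hamiltonian on the
Clifford torus, and the theorem then follows by ordinary Hamiltonian reduction. We also
construct the required quasi-morphism on projective space directly, so that the proof
quotes no result of symplectic or contact rigidity.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and results}

\subsection{Quasi-morphisms on contactomorphism groups}

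Throughout, a \textbf{quasi-morphism} is a real function $\mu$ on a group, not identically
zero, which for some constant $D$ satisfies
\[
 |\mu(ab)-\mu(a)-\mu(b)|\le D,\qquad \mu(a^m)=m\,\mu(a)\quad(m\in\Z).
\]
Such a function is additive on commuting elements, and
\begin{equation}\label{e:powers}
 \big|\,m\big(\mu(b)-\mu(a)\big)-\mu(a^{-m}b^m)\big|\le D .
\end{equation}

Let $(V,\xi=\ker\alpha)$ be a closed connected contact manifold. A smooth function $h$ on
$[0,1]\times V$ generates the contact isotopy $\{\phi_h^t\}$ whose vector field $X_t$
satisfies $\alpha(X_t)=h_t$. Its class in the universal cover $\wt\Cont_0(V)$ of the
identity component of the contactomorphism group is written $\wt\phi_h$. We put
$a\preceq b$ if $a^{-1}b=\wt\phi_h$ for some $h\ge0$. This relation is transitive and
bi-invariant, and $h\le k$ implies $\wt\phi_h\preceq\wt\phi_k$; all of this follows from
the formulas for the Hamiltonians of products and inverses \cite{EP00}.

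\begin{defin}
We consider three conditions on a quasi-morphism $\mu$ on $\wt\Cont_0(V)$.
\begin{enumerate}
\item It is \textbf{monotone} if $\mu(a)\le\mu(b)$ whenever $a\preceq b$.
\item It is \textbf{$C^0$-continuous} if $h\mapsto\mu(\wt\phi_h)$ is continuous for the
uniform norm on $C^\infty([0,1]\times V)$.
\item It has the \textbf{vanishing property} if $\mu(\wt\phi_h)=0$ for every $h$ supported
in $[0,1]\times U$, where $U$ is open and $\psi(U)\cap U=\emptyset$ for some
$\psi\in\Cont_0(V)$.
\end{enumerate}
\end{defin}

\subsubsection{Prequantizations of even toric manifolds}

A \textbf{prequantization} of $(M,\omega)$ is a principal circle bundle over $M$ with a
contact form $\alpha$, such that the Reeb flow is the circle action and $d\alpha$ is the
pull-back of $\omega$. Let $(M,\omega,\T)$ be a closed symplectic toric manifold, and let
$\nu_1,\dots,\nu_d$ be the primitive inward conormals of its moment polytope. They lie in
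the integer lattice $\mathfrak t_\Z$ of $\T$. The manifold is \textbf{monotone} if
$[\omega]$ is a positive multiple of $c_1(M)$. Equivalently, after a translation the
polytope is $\{x:\langle\nu_j,x\rangle+\kappa\ge0\text{ for all }j\}$ with a single
constant $\kappa>0$. It is \textbf{even} if $\sum_j\nu_j\in2\mathfrak t_\Z$.
Our aim is a simpler proof of the following result.

\begin{thm}[Borman--Zapolsky {\cite[Theorem 1.3]{BZ}}]\label{t:main}
Let $(M,\omega,\T)$ be a closed monotone even symplectic toric manifold. Then there are a
prequantization $(\wh M,\xi,\alpha)$ of $M$ and a quasi-morphism
$\mu\colon\wt\Cont_0(\wh M,\xi)\to\R$ which is monotone, is $C^0$-continuous, and has the
vanishing property.
\end{thm}

We prove it in Section~\ref{s:main}, for the same manifold $\wh M$ as in \cite{BZ}. Two of
the three properties cost nothing once a single inequality is known.

\begin{prop}\label{p:formal}
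Let $\mu$ be a quasi-morphism on $\wt\Cont_0(V)$ with $\mu(\wt\phi_h)\ge0$ for all
$h\ge0$. Then $\mu$ is monotone and $C^0$-continuous, and $\mu(\wt\phi_1)>0$.
\end{prop}

\subsubsection{Givental's quasi-morphism}

Write $z=x+iy\in\C^d$, $\lambda=\frac12(x\cdot dy-y\cdot dx)$ and $\omega_0=d\lambda$.
A \textbf{homogeneous Hamiltonian} is a smooth function $H$ on
$[0,1]\times(\C^d\setminus0)$ with $H_t(sz)=s^2H_t(z)$ for all real $s\ne0$. Its vector
field is given by $\iota_{X_{H_t}}\omega_0=-dH_t$ and satisfies $\lambda(X_{H_t})=H_t$.
Its flow $\phi_H^t$ preserves $\lambda$ and commutes with real scalars. We extend the flow
to all $t\ge0$ by $\phi_H^{t+1}=\phi_H^t\phi_H^1$.

Since $(\C^d\setminus0)/\pm1$ is the symplectization of $\RP^{2d-1}$, these flows are
exactly the lifts of contact isotopies of $\RP^{2d-1}$. We choose the contact form for
which
\[
 R(z)=|z|^2/d
\]
corresponds to the contact Hamiltonian $1$. The maps $\phi_H^1$ form a group $\cG$, which
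contains $U(d)$ and has universal cover $\wt\Cont_0(\RP^{2d-1})$. A \textbf{discriminant
point} of $\phi\in\cG$ is a vector $z\neq0$ with $\phi(z)=\pm z$.

\begin{thm}[Givental]\label{t:giv}
There is a quasi-morphism $\muG$ on $\wt\Cont_0(\RP^{2d-1})$ such that:
\begin{enumerate}
\item $\muG(\wt\phi_H)\ge0$ if $H\ge0$;
\item $\muG(\wt\phi_H)=0$ if there is $\psi\in\cG$ such that none of the maps
$\phi_H^t\psi$, $t\ge0$, has a discriminant point.
\end{enumerate}
\end{thm}

The homogenized nonlinear Maslov index has these properties; see \cite{Giv, Ben} and
\cite[Theorem 1.2]{GKPS}. We do not rely on this, and prove Theorem~\ref{t:giv} in
Section~\ref{s:giv}. By Proposition~\ref{p:formal} we may normalize
$\muG(\wt\phi_R)=1$. The link with toric manifolds is the \textbf{Clifford torus}
\[
 T=\{z\in\C^d:|z_1|=\dots=|z_d|=1\}.
\]

\begin{prop}\label{p:key}
Let $H$ be a homogeneous Hamiltonian.
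\begin{enumerate}
\item We have $\displaystyle\min_{[0,1]\times T}H\le\muG(\wt\phi_H)\le\max_{[0,1]\times T}H$.
\item Suppose $H$ is supported in $[0,1]\times C$, where $C$ is closed in
$\C^d\setminus0$, invariant under nonzero real scalars, and disjoint from $\psi(C)$ for
some $\psi\in\cG$. Then $\muG(\wt\phi_H)=0$.
\end{enumerate}
\end{prop}

\noindent Propositions~\ref{p:formal} and~\ref{p:key} are proved in Section~\ref{s:props}.

\subsection{Relation to earlier work}

The plan of reducing Givental's quasi-morphism along a level set containing $T$ is due to
Borman and Zapolsky \cite{BZ}, who built on Borman's symplectic version \cite{Bor}. Their
argument passes from $\muG$ to a quasi-morphism on $\wt\Ham(\C P^{d-1})$, and from there
to a symplectic quasi-state. It then applies the Entov--Polterovich theorem on stems
\cite{EP09}, lifts superheaviness back to $\RP^{2d-1}$, converts it into subheaviness, and
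invokes a reduction theorem for strictly coisotropic submanifolds. The extensions by
Granja, Karshon, Pabiniak and Sandon \cite{GKPS} and by Zapolsky \cite{Zap} use the same
reduction theorem. Cant, Kilgore and Zhang \cite{CKZ} recently constructed an analogue of
Givental's index by equivariant Floer theory.

The present proof is simpler in four places.
\begin{enumerate}
\item The whole passage through $\wt\Ham$, quasi-states, stems, and superheavy and
subheavy sets is replaced by the one-paragraph proof of Proposition~\ref{p:key}(i). A
torus-invariant flow composed with a cyclic shift of the coordinates can only have
discriminant points over $T$. Permutations were already used in \cite{BEP} to displace the
other toric fibers; here one permutation treats all of them at once.
\item We use only invariant Hamiltonians on $\C^d$. Noether's theorem then replaces the
coisotropic geometry, and the reduced quasi-morphism comes from one surjective
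homomorphism.
\item $C^0$-continuity is a formal consequence of positivity. It need not be extracted from
the index or carried through the reduction.
\item Theorem~\ref{t:giv} needs the index only up to a bounded error. One explicit function
on a vector space suffices, with no uniqueness theorem for generating functions and no
coorientation of the discriminant. Additivity of the cohomological index comes from
duality, in place of the equivariant K\"unneth formula of \cite{Giv} or the homology join
of \cite{GKPS}.
\end{enumerate}
A reader who takes Givental's work as known, as \cite{BZ} does, needs only
Sections~\ref{s:main} and~\ref{s:props}.

Several smaller steps are borrowed. The argument for Proposition~\ref{p:key}(ii) and the
lifting of a null-homotopy in Section~\ref{s:descent} follow \cite{BZ}. The order of limits
in Proposition~\ref{p:formal} is that of an argument which \cite{BZ} attributes to
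Givental. Lemma~\ref{l:sard} is the familiar fact that an action spectrum has measure zero.
Section~\ref{s:giv} implements Givental's idea \cite{Giv} with Chaperon's discrete action
\cite{Cha} and the classical cohomological index \cite{FR}; see \cite{The, All} for related
constructions on $\C P^{d-1}$. Besides basic differential and algebraic topology, we quote
only Hamiltonian reduction, Delzant's construction, and the homogenization of
quasi-morphisms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{s:main}

Here we deduce Theorem~\ref{t:main} from Propositions~\ref{p:formal} and~\ref{p:key}. We
first describe $\wh M$, and then push $\muG$ down to it.

\subsection{Constructing the prequantization}

Let $\K\subset U(1)^d$ be the kernel of the homomorphism $U(1)^d\to\T$ defined by
$\nu_1,\dots,\nu_d$. Its Lie algebra is $\mfk=\{\eta\in\R^d:\sum_j\eta_j\nu_j=0\}$.
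Delzant's theorem \cite{Del} says that $\K$ is a torus acting freely on a compact regular
level $N$ of its moment map, and that $(M,\omega)$ is the symplectic quotient $N/\K$. We
are free to rescale $\omega$, since $\alpha$ can be rescaled with it. As $M$ is monotone,
we may therefore take
\[
 N=\Big\{z\in\C^d:\ \sum_j\eta_j\big(|z_j|^2-1\big)=0\ \text{ for all }\eta\in\mfk\Big\}.
\]
In particular $T\subset N$. Evenness says that $\frac12\sum_j\nu_j\in\mathfrak t_\Z$, that
is, $-\id\in\K$.

Let $\K_0\subset\K$ be the subtorus with Lie algebra
$\mfk_0=\{\eta\in\mfk:\sum_j\eta_j=0\}$, and put
\[
 \bL=\K_0\cdot\{\pm\id\}\subset\K,\qquad \rho\colon N\to\wh M:=N/\bL .
\]
The conormals of a bounded polytope satisfy a linear relation with positive coefficients.
So there is $\gamma\in\mfk$ with all $\gamma_j>0$ and $\sum_j\gamma_j=1$, and then
$\mfk=\mfk_0\oplus\R\gamma$.

On $N$, the form $\lambda$ takes the constant value $\frac12\sum_j\eta_j$ on the vector
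field $(i\eta_jz_j)_j$ generated by $\eta\in\mfk$. Hence $\lambda|_N$ descends to a
$\K/\bL$-invariant form $\alpha$ on $\wh M$, and $\alpha$ is a nonzero constant on the
generator of the circle $\K/\bL$. Since $d\alpha$ is the pull-back of $\omega$, this makes
$(\wh M,\alpha)$ a prequantization of $M$.

The zero level of the moment map of $\K_0$ in $\C^d\setminus0$ is the cone
\[
 Z=\Big\{z\ne0:\ \sum_j\eta_j|z_j|^2=0\ \text{ for all }\eta\in\mfk_0\Big\},
\]
and $N$ is the intersection of $Z$ with the ellipsoid $\Sigma=\{\sum_j\gamma_j|z_j|^2=1\}$.
Thus $Z=\R_{>0}\cdot N$, and the reduced space $Z/\bL$ is the symplectization
$(\R_{>0}\times\wh M,\ d(s^2\alpha))$ of $\wh M$.

\subsection{Descending the quasi-morphism}\label{s:descent}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\Gamma$ be the group, under pointwise composition, of isotopies starting at $\id$ in
$\cG$ that commute with $\bL$. These are the flows of $\bL$-invariant homogeneous
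Hamiltonians. We regard $\muG$ as a function on $\Gamma$.

\emph{The reduction homomorphism.}
Call an $\bL$-invariant homogeneous Hamiltonian $H$ an \textbf{extension} of
$h\in C^\infty([0,1]\times\wh M)$ if $H_t|_N=h_t\circ\rho$. By Noether's theorem the flow
of $H$ preserves $Z$. It induces on $Z/\bL$ the flow of the reduced Hamiltonian $s^2h$,
which is the lift of $\{\phi_h^t\}$. We obtain a homomorphism
\[
 r\colon\Gamma\to\wt\Cont_0(\wh M),\qquad \{\phi_H^t\}\mapsto\wt\phi_h .
\]
It is onto because every $h$ has an extension: extend $h\circ\rho$ from $N$ to $\Sigma$,
average over $\bL$, and extend homogeneously. The same works for smooth families.

\emph{$\muG$ vanishes on $\ker r$.}
Let $H$ extend $h$, and suppose $\wt\phi_h=\id$. There is a smooth family $h^u$,
$u\in[0,1]$, with $h^0=0$, $h^1=h$, and $\phi^1_{h^u}=\id$ for all $u$. Choose a smooth
family of extensions $H^u$. After adding $u(H-H^1)-(1-u)H^0$, which vanishes on $N$, we
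may assume $H^0=0$ and $H^1=H$. The square $(u,t)\mapsto\phi^t_{H^u}$ shows that the
isotopy $u\mapsto\phi^1_{H^u}$ represents $\wt\phi_H$. This isotopy lies in $\Gamma$ and
induces the constant isotopy of $\wh M$. So its Hamiltonian vanishes on $N\supset T$, and
Proposition~\ref{p:key}(i) gives $\muG(\wt\phi_H)=0$.

\emph{Definition of $\mu$.}
If $r(a)=r(b)$, then $a^{-m}b^m\in\ker r$ for all $m$, so $\muG(a)=\muG(b)$ by
\eqref{e:powers}. Hence $\muG=\mu\circ r$ for a unique function $\mu$. As $r$ is a
surjective homomorphism, $\mu$ is homogeneous and additive up to the same constant $D$.
Proposition~\ref{p:key}(i) gives
\[
 \min_{[0,1]\times\rho(T)}h\ \le\ \mu(\wt\phi_h)\ \le\ \max_{[0,1]\times\rho(T)}h .
\]
In particular $\mu(\wt\phi_1)=1$, so $\mu\neq0$, and $\mu(\wt\phi_h)\ge0$ for $h\ge0$. By
Proposition~\ref{p:formal}, $\mu$ is monotone and $C^0$-continuous.

\emph{Vanishing.}
Let $h$ be supported in $[0,1]\times U$, where $\psi(U)\cap U=\emptyset$. Then it is
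supported in $[0,1]\times B$ for a compact $B\subset U$. Extending a Hamiltonian that
generates $\psi$, we get an element of $\cG$ that displaces the cone
$\R_{>0}\cdot\rho^{-1}(B)$. By compactness it also displaces a closed $\bL$-invariant
conical neighborhood $C$ of this cone. Multiply an extension of $h$ by a cutoff function
which is invariant under $\bL$ and $\R_{>0}$, equals $1$ on the cone, and is supported in
$C$. The result is an extension supported in $[0,1]\times C$, so $\mu(\wt\phi_h)=0$ by
Proposition~\ref{p:key}(ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the continuity and localization results}\label{s:props}

This section proves Propositions~\ref{p:formal} and~\ref{p:key}. It uses nothing about
$\muG$ beyond the statement of Theorem~\ref{t:giv}.

\subsection{Consequences of positivity}

\begin{proof}[Proof of Proposition~\ref{p:formal}]
If $a\preceq b$, then $a^m\preceq b^m$ for all $m\geq1$, so $\mu(a^{-m}b^m)\ge0$. Now
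\eqref{e:powers} gives $\mu(a)\le\mu(b)$. Homogeneity gives
$\mu(\wt\phi_c)=c\,\mu(\wt\phi_1)$ for rational constants $c$, so by monotonicity
\begin{equation}\label{e:sup}
 |\mu(\wt\phi_f)|\le\mu(\wt\phi_1)\max|f|\qquad\text{for all }f .
\end{equation}
Since $\mu\ne0$, it follows that $\mu(\wt\phi_1)>0$.

By monotonicity, $C^0$-continuity at $h$ follows if
$\mu(\wt\phi_{h+\eps})\to\mu(\wt\phi_h)$ as the real constant $\eps$ tends to $0$. Fix
$m\ge1$. The isotopy $(\phi_h^t)^{-m}(\phi_{h+\eps}^t)^m$ depends smoothly on $\eps$ and is
constant when $\eps=0$, so its Hamiltonian tends uniformly to $0$. By \eqref{e:powers}
and \eqref{e:sup},
\[
 \limsup_{\eps\to0}\big|\mu(\wt\phi_{h+\eps})-\mu(\wt\phi_h)\big|\le D/m ,
\]
and $m$ is arbitrary.
\end{proof}

\subsection{The Clifford torus}

\begin{proof}[Proof of Proposition~\ref{p:key}(i)]
For $k\in\R$ consider the homogeneous Hamiltonian
\[
 G=\frac kR\sum_{j=1}^d\big(|z_j|^2-R\big)^2 .
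\]
It depends only on the $|z_j|$, so its flow preserves each $|z_j|$ and commutes with the
flow of $R$. It vanishes to second order on $\R_{>0}\cdot T$, so its flow fixes this cone
pointwise. Define $\psi\in U(d)$ by
\[
 \psi(z_1,\dots,z_d)=(z_2,\dots,z_d,\,iz_1).
\]
Suppose $\phi_G^t\psi(z)=\pm z$ with $z\ne0$. Comparing moduli gives $|z_1|=\dots=|z_d|$.
Hence $\phi_G^t$ fixes $\psi(z)$, and $\psi(z)=\pm z$. This is impossible because
$\psi^d=i\cdot\id$. So $\muG(\wt\phi_G)=0$ by Theorem~\ref{t:giv}(ii), and additivity on
commuting elements gives $\muG(\wt\phi_{cR+G})=c$ for every rational $c$. Now take a
rational $c>\max_{[0,1]\times T}H$. On the sphere $\{R=1\}$ the sum defining $G$ is
positive away from $T$. By compactness $H\le cR+G$ for large $k$, and so
$\muG(\wt\phi_H)\le c$. The lower bound is obtained in the same way, with $k$ negative.
\end{proof}

\subsection{Displaceable cones}

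\begin{lemma}\label{l:sard}
Let $\phi\in\cG$. For almost every $\theta\in\R$, the map $e^{i\theta}\phi$ has no
discriminant points.
\end{lemma}

\begin{proof}
Let $f(z)\in\R/2\pi\Z$ be the argument of $\sum_j\bar z_j\,\phi(z)_j$. It is smooth on the
open set where this sum is nonzero. By Sard's theorem it suffices to show that every $z$
with $\phi(z)=e^{i\beta}z$, $\beta\in\R$, is a critical point of $f$; note that
$f(z)=\beta$. Multiplying $\phi$ by $e^{-i\beta}$, we may assume $\phi(z)=z$. Then
$d\phi_z(z)=z$ by homogeneity. The imaginary part of the sum is $\omega_0(z,\phi(z))$, so
\[
 |z|^2\,df_z(v)=\omega_0(v,z)+\omega_0(z,d\phi_zv)
 =\omega_0(v,z)+\omega_0(d\phi_zz,d\phi_zv)=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}(ii)]
Displacing $C$ is an open condition on $\psi$, so by Lemma~\ref{l:sard} we may assume that
$\psi$ has no discriminant points. The maps $\phi_H^t$ preserve $C$ and fix its complement
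pointwise. Suppose $\phi_H^t\psi(z)=\pm z$ with $z\ne0$. If $z\in C$ then $\psi(z)\in C$,
and if $z\notin C$ then $\psi(z)=\pm z$. Both are excluded, so Theorem~\ref{t:giv}(ii)
applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the quasi-morphism on projective space}\label{s:giv}

It remains to prove Theorem~\ref{t:giv}. We extend the positive index of inertia from
quadratic forms to homogeneous functions, and apply it to a discrete action functional.
From the previous sections we use only Lemma~\ref{l:sard}.

\subsection{The index of a homogeneous function}

Let $E$ be a real vector space of dimension $n$, and let $u\in H^1(\bP(E);\Z_2)$ be the
class of the tautological line bundle. For $S\subset\bP(E)$, let $\ind S\in[0,n]$ be the
least $k\ge0$ such that $u^k$ vanishes on some open neighborhood of $S$. It is monotone
under inclusion, and
\begin{align}
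 \ind(S\cup S')&\le\ind S+\ind S', \label{e:sub}\\
 \ind S&\le\ind p(S)\quad\text{if $p\colon E\to E'$ is linear and
   $S\cap\bP(\ker p)=\emptyset$}, \label{e:lin}\\
 \ind S+\ind(\bP(E)\setminus S)&=n\quad\text{if $S$ is closed}. \label{e:dual}
\end{align}
The first follows from the cup product. The second holds because $p$ pulls one tautological
bundle back to the other. For the third, put $U=\bP(E)\setminus S$. Poincar\'e--Lefschetz
duality \cite[Section VI.8]{Bre} gives, with $\Z_2$ coefficients and for $0\le k<n$, an
exact sequence
\[
 H_k(U)\to H_k(\bP(E))\cong H^{n-1-k}(\bP(E))\to\check H^{n-1-k}(S).
\]
The middle group is $\Z_2$. The first arrow is nonzero exactly when $k<\ind U$, and the
second is zero exactly when $k<n-\ind S$. This proves \eqref{e:dual}.

For a continuous $F\colon E\to\R$ with $F(sv)=s^2F(v)$ for all $s\in\R$, define
\[
 \iota(F)=\ind\{[v]\in\bP(E):F(v)>0\}.
\]
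Clearly $F\le F'$ implies $\iota(F)\le\iota(F')$.

\begin{lemma}\label{l:index}
The index $\iota$ has the following properties.
\begin{enumerate}
\item If $E_0\subset E$ is a subspace of codimension $c$, then
$\iota(F|_{E_0})\le\iota(F)\le\iota(F|_{E_0})+c$.
\item The function $(F\oplus F')(v,v')=F(v)+F'(v')$ on $E\oplus E'$ has index
$\iota(F)+\iota(F')$. In particular, the index of a quadratic form is its number of
positive eigenvalues.
\item If $F$ is $C^1$ and has no nonzero critical point, then $\iota(F')=\iota(F)$ for all
$F'$ that are uniformly close enough to $F$ on the unit sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inequality is \eqref{e:lin} for the inclusion. For the second, cover
$\{F>0\}$ by $\{F|_{E_0}>0\}$ and $\bP(E)\setminus\bP(E_0)$. Apply \eqref{e:sub}, and then
\eqref{e:lin} for a projection $E\to E_0$ and for the quotient map $E\to E/E_0$.

(ii) If $F(v)+F'(v')>0$, then one of $v,v'$ is nonzero and has positive value. If
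$F(v)+F'(v')\le0$ and $(v,v')\ne0$, then one of them is nonzero and has nonpositive value.
So \eqref{e:sub} and \eqref{e:lin} give
\begin{align*}
 \ind\{F\oplus F'>0\}&\le\ind\{F>0\}+\ind\{F'>0\},\\
 \ind\{F\oplus F'\le0\}&\le\ind\{F\le0\}+\ind\{F'\le0\}.
\end{align*}
By \eqref{e:dual}, the left sides and the right sides both add up to $\dim E+\dim E'$.
Hence both inequalities are equalities. The claim about quadratic forms follows by
diagonalizing.

(iii) Restriction to the unit sphere turns $F$ into a $C^1$ function $f$ on $\bP(E)$. Where
$F=0$ its radial derivative vanishes, so $df\ne0$ there. Thus for small $\eps>0$ there is a
smooth vector field $w$ with $df(w)>0$ on $\{|f|\le\eps\}$. Its flow preserves $u$ and
carries $\{f>-\eps\}$ into $\{f>\eps\}$ in finite time, so these two sets have equal index.
If $|F'-F|<\eps$ on the sphere, then $\{F'>0\}$ lies between them.
\end{proof}

\subsection{The discrete action}

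Extend each $\phi\in\cG$ by $\phi(0)=0$, and write $\phi(x,y)=(X,Y)$. Call $\phi$
\textbf{short} if $\|d\phi-\id\|<\frac12$ on the unit sphere. Then $\phi-\id$ is a
contraction of $\R^{2d}$, so $(x,y)\mapsto(X,y)$ is a homeomorphism of $\R^{2d}$, and a
diffeomorphism away from $0$. Using $(X,y)$ as coordinates, set
\[
 W_\phi(X,y)=\tfrac12(x\cdot y+X\cdot Y).
\]
This function is even, homogeneous of degree $2$, and smooth away from $0$, hence $C^1$.
The equation $\phi^*\lambda=\lambda$ gives
\begin{equation}\label{e:dW}
 dW_\phi=Y\cdot dX+x\cdot dy .
\end{equation}
If a path $\phi_t$ of short maps is generated by $H_t$, then
\begin{equation}\label{e:HJ}
 \partial_tW_{\phi_t}(X,y)=H_t(X,Y).
\end{equation}
Indeed, differentiating $\phi_t(x,y)=(X,Y)$ with $(X,y)$ fixed gives
$(0,\dot Y)=X_{H_t}+d\phi_t(\dot x,0)$. Applying $\lambda$ yields
$\frac12X\cdot\dot Y=H_t-\frac12y\cdot\dot x$, which is \eqref{e:HJ}.

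A \textbf{word} is a sequence $a=(\phi_1,\dots,\phi_n)$ of short maps, and its
\textbf{product} is $\phi_n\cdots\phi_1$. Concatenation of words is written $ab$. With
indices read modulo $n$, define a function on $\R^{2dn}$ and an integer by
\[
 \cA_a=\sum_{j=1}^n\big(W_{\phi_j}(X_j,y_j)-X_{j-1}\cdot y_j\big),
 \qquad I(a)=\iota(\cA_a)-nd .
\]
Since $W_{\id}=X\cdot y$, the one-letter word $(\id)$ has $\cA=0$ and $I=-d$.

\begin{lemma}\label{l:words}
The function $I$ has the following properties.
\begin{enumerate}
\item $|I(ab)-I(a)-I(b)|\le d$.
\item Inserting the letter $\id$ into a word does not change $I$.
\item $I$ is constant along a continuous family of words whose products have no
discriminant points.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ and $b$ have lengths $n$ and $m$, the definition gives
\begin{equation}\label{e:concat}
 \cA_{ab}=\cA_a\oplus\cA_b+(X_n-X_{n+m})\cdot(y_1-y_{n+1}).
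\end{equation}
So $\cA_{ab}$ and $\cA_a\oplus\cA_b$ agree on the subspace $\{X_n=X_{n+m}\}$ of codimension
$d$. Now (i) follows from Lemma~\ref{l:index}(i) and (ii).

By cyclic symmetry it suffices to prove (ii) for insertion at the end. For $b=(\id)$, use
$X'=X_n-X_{n+1}$ and $y'=y_1-y_{n+1}$ as coordinates in place of $X_{n+1},y_{n+1}$. Then
\eqref{e:concat} reads $\cA_{ab}=\cA_a\oplus X'\cdot y'$, and the form $X'\cdot y'$ has
index $d$.

For (iii), let $(x_j,y_j)\mapsto(X_j,Y_j)$ be the point of the graph of $\phi_j$ with
coordinates $(X_j,y_j)$. By \eqref{e:dW}, the critical point equations of $\cA_a$ are
$x_j=X_{j-1}$ and $Y_j=y_{j+1}$. They say that $\phi_j(x_j,y_j)=(x_{j+1},y_{j+1})$ for all
$j$. A nonzero critical point therefore gives a nonzero fixed point of the product. So
Lemma~\ref{l:index}(iii) shows that $I$ is locally constant along the family.
\end{proof}

Let $\{\phi^t\}$ be a continuous path in $\cG$ starting at $\id$. Call a partition
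$0=t_0\le\dots\le t_n=1$ \textbf{fine} if $\phi^t(\phi^s)^{-1}$ is short whenever $s\le t$
lie in one subinterval. We then say that the word with letters
$\phi^{t_j}(\phi^{t_{j-1}})^{-1}$ \textbf{represents} the class of the path in
$\wt\Cont_0(\RP^{2d-1})$. Every class has such a word. If $a$ represents $g$ and $b$
represents $g'$, then $ab$ represents $g'g$.

\begin{lemma}\label{l:class}
If two words $a,b$ represent the same class, then $|I(a)-I(b)|\le2d$.
\end{lemma}

\begin{proof}
A fine partition can be refined by doubling a point and sliding the new copy. This inserts
the letter $\id$ and then deforms the word without changing its product. A homotopy with
fixed endpoints admits, by compactness, one partition that is fine for all its paths.
Passing to common refinements, we can therefore join $a$ to $b$ by insertions and
deletions of $\id$ and by deformations with constant product $\phi^1$.

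By Lemma~\ref{l:sard} there is a short rotation $\varrho=e^{i\theta}$ such that
$\varrho\phi^1$ has no discriminant points. Append $\varrho$ to all the words involved.
Lemma~\ref{l:words}(ii) and (iii) give $I(a\varrho)=I(b\varrho)$, and
Lemma~\ref{l:words}(i) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:giv}}

\begin{proof}
For each class $g$ choose a representing word, and let $J(g)$ be the value of $I$ on it.
Lemmas~\ref{l:words}(i) and~\ref{l:class} give $|J(g'g)-J(g)-J(g')|\le3d$. For any function
on a group with such a bound, $\lim_{m\to\infty}J(g^m)/m$ exists, is homogeneous, and is
additive up to a bounded error \cite[Section 2.2]{Cal}. Call this limit $\muG(g)$. By
Lemma~\ref{l:class},
\[
 \muG(g)=\lim_{m\to\infty}\frac{I(a^m)}m\qquad\text{for every word $a$ representing $g$}.
\]

\emph{Property (i).}
Let $H\ge0$, and let $a$ come from a fine partition of $\{\phi_H^t\}$. By \eqref{e:HJ},
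every letter $\phi$ of $a$ satisfies $W_\phi\ge W_{\id}$. Hence
$I(a^m)\ge I(\id,\dots,\id)=-d$, and $\muG(\wt\phi_H)\ge0$.

\emph{Property (ii).}
Let $a$ come from a fine partition of $\{\phi_H^t\}$, and let $b$ be a word with product
$\psi$. The word $a^m$ comes from a partition $\{t_j\}$ of $[0,m]$. Replacing each $t_j$ by
$\min(t_j,\tau)$ gives a continuous family of words $a_\tau$, $\tau\in[0,m]$, from
$(\id,\dots,\id)$ to $a^m$. The product of $ba_\tau$ is $\phi_H^\tau\psi$, which has no
discriminant points. Lemma~\ref{l:words} gives $I(ba^m)=I(b)$, and then $|I(a^m)|\le d$.
So $\muG(\wt\phi_H)=0$.

\emph{Non-triviality.}
Consider the linear symplectic maps
$\sigma_\eps(x,y)=(x-\eps y,\ \eps x+(1-\eps^2)y)$. For small $\eps>0$, the one-letter word
$(\sigma_\eps)$ represents the class $g$ of the path $\{\sigma_{t\eps}\}$. We have
$x=X+\eps y$ and $Y=y+\eps X$, so $W_{\sigma_\eps}=X\cdot y+\frac\eps2(|X|^2+|y|^2)$. The
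action of the word $(\sigma_\eps)^m$ is thus the quadratic form
\[
 \sum_{j=1}^m y_j\cdot(X_j-X_{j-1})+\frac\eps2\sum_{j=1}^m\big(|X_j|^2+|y_j|^2\big).
\]
The cyclic difference operator has singular values $|1-e^{2\pi ik/m}|$, $1\le k\le m$. So
the Hessian of this form has eigenvalues $\eps\pm|1-e^{2\pi ik/m}|$, each listed $d$ times.
By Lemma~\ref{l:index}(ii),
\[
 I\big((\sigma_\eps)^m\big)=d\cdot\#\big\{1\le k\le m:|1-e^{2\pi ik/m}|<\eps\big\}.
\]
This grows linearly in $m$, and therefore $\muG(g)>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
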